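\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\AAut}{\operatorname{AAut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that Cremona groups over finite fields are dense in Neretin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
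\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Genevois, Lonjou, and Urech that the plane Cremona group over a field with $q$ elements is a dense subgroup of the Neretin group $\N_{q+1}$. Density is deduced from a sequence of shears and the chart of a blow-up, without using Cantat's theorem on birational permutations. In an independent last section, we also shorten their construction of a locally compact CAT(0) cube complex for the Neretin group.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the link, discovered by Genevois, Lonjou, and Urech \cite{GLU}, between the \emph{Cremona group} $\Bir_k(\p^2)$, which consists of the birational self-maps of the plane over a field $k$, and the \emph{Neretin group} $\N_d$, which consists of the almost automorphisms of the rooted tree $\T_d$ whose vertices all have $d$ children.

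\paragraph{Cremona groups.}
The rational points of the plane and of its blow-ups form a forest, which a birational map preserves up to finitely many vertices. Our goal is a short proof of the main theorem about this action.

\begin{theorem}[{\cite[Theorem~1.4]{GLU}}]\label{thm:main}
For every finite field $k$ of cardinality $q$, there is an injective morphism $\Bir_k(\p^2)\to\N_{q+1}$ with dense image.
\end{theorem}

The proof of density in \cite{GLU} starts from Cantat's theorem \cite{Cantat} that all even permutations of $\p^2(k)$ come from birational maps. That theorem rests in turn on the classification of the permutation groups of $\p^2(k)$ containing $\PSL_3(k)$; see \cite[Section~2]{ALNZ}. It is then extended to all blow-ups of the plane by a double induction, which uses a quadratic map with a base-point of degree two and the normal subgroups of symmetric groups.

\medskip
We work instead in the \emph{closure} of the Cremona group. The closure contains non-trivial elements that are the identity on most of the forest. In particular, the commutator of two limits of shears permutes three trees cyclically and fixes everything else. Such an element can be conjugated by any birational map that behaves well at three points, whatever it does at the other rational points. Conjugating by the chart $(x,y/x)$ of a blow-up moves one of the three trees a level down, and the rest of the proof is combinatorial. Apart from the definition of a blow-up, the only geometric input is Zariski's factorisation theorem, which is needed to define the action. For injectivity, we replace the analysis of strict transforms in \cite{GLU} by a pigeonhole argument.

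\medskip
The forest and the action are those of \cite{GLU}. So are the two devices that conclude the proof, namely correcting a parity one level down and arguing by induction on the number of blow-ups. Moving the rational points of a single fibre by interpolation is an idea found in \cite{Maubach, Cantat}. Obtaining a $3$-cycle as a commutator is classical, and $3$-cycles of clopen sets are a standard tool for topological full groups \cite{Nekrashevych}.

\paragraph{Neretin groups.}
As a complement, we give a short proof of the result on which the second part of \cite{GLU} is built.

\begin{theorem}[{\cite[Theorem~1.1 and Section~4.1]{GLU}}]\label{thm:cube}
Let $d\geq 2$. There is a proper action of $\N_d$ on a locally finite CAT(0) cube complex whose vertex-stabilisers are exactly the conjugates of the automorphism groups of the cofinite rooted subforests of $\T_d$.
\end{theorem}

Rather than checking simple connectivity and computing links, we describe the vertices as sets and observe that they are stable under majority vote. The passage from commensurated sets to cube complexes is well known \cite{Cornulier}. Commensurating actions of this kind appear in \cite{Hughes} and, for Neretin groups, in \cite[Section~3.3.3]{LeBoudec}. The parity, fixed-point, and regularisation theorems of \cite{GLU} are neither used nor reproved here.

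\subsection*{Outline of the article}
Section~\ref{sec:prelim} fixes the notation. The embedding is constructed in Section~\ref{sec:embedding}, and its density is proved in Section~\ref{sec:density}, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:cube} contains the proof of Theorem~\ref{thm:cube}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cremona groups}

Let $k$ be the field with $q$ elements and let $K=k(x,y)$. We identify $\Bir_k(\p^2)$ with $\Aut_k(K)$ by letting $f$ act as $h\mapsto h\circ f^{-1}$. Whenever $K=k(\xi,\eta)$, we set
\[
[\xi,\eta]:=k[\xi,\eta]_{(\xi,\eta)}\subset K .
\]

A \emph{model} is a regular projective surface over $k$ whose function field is identified with $K$. We identify a rational point of a model with its local ring, which is a subring of $K$. Its \emph{children} are the $q+1$ rational points on the exceptional curve of its blow-up. They depend only on the local ring. By the usual charts, the children of $[\xi,\eta]$ are the rings
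\begin{equation}\label{eq:children}
[\xi',\eta'/\xi'],\qquad\text{where $(\xi',\eta')$ is a basis of $k\xi+k\eta$.}
\end{equation}

The rational points of a model $S$, together with all their descendants, form the \emph{rational blow-up forest} $\FF S(k)$. Blowing up a rational point of $S$ deletes one root of this forest. Blowing up any other closed point does not change the forest, because the exceptional curve then has no rational point.

\begin{theorem}[Zariski; see {\cite[Tag 0C5Q]{Stacks}}]\label{thm:zariski}
Given two models, there is a third one that is obtained from each of them by finitely many blow-ups of closed points.
\end{theorem}

Consequently, the forests of any two models coincide outside a finite set.

\subsection{Neretin groups}

Let $\FF$ be a finite disjoint union of copies of $\T_d$. We write $T_v$ for the tree formed by a vertex $v$ and its descendants. A set of vertices is \emph{independent} if their trees are pairwise disjoint. A \emph{cut} is a finite independent set whose trees cover all but finitely many vertices. The union of these trees is a \emph{cofinite rooted subforest}.

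\medskip
An \emph{almost automorphism} is an isomorphism between two cofinite rooted subforests, two such maps being identified when they agree outside a finite set. We say that $g\in\AAut(\FF)$ \emph{carries} $u$ to $v$ if it agrees, outside a finite subset of $T_u$, with a rooted isomorphism $T_u\to T_v$. Observe that
\begin{equation}\label{eq:carry}
\text{$g$ carries $u$ to $v$}\iff\text{$g$ carries the children of $u$ onto those of $v$.}
\end{equation}
We say that $g$ \emph{induces} a bijection $\pi\colon A\to B$ between sets of vertices if it carries each $a\in A$ to $\pi(a)$.

\medskip
For a cut $C$, let $U_C=\prod_{v\in C}\Aut(T_v)$ be the group of elements inducing the identity on $C$. In the usual topology of $\AAut(\FF)$, these subgroups are compact and open, and they form a basis of neighbourhoods of the identity when $C$ runs through the levels of $\FF$. Passing to a cofinite rooted subforest does not change this topological group. By definition, $\N_d=\AAut(\T_d)$.

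\section{Cremona groups in Neretin groups}

\subsection{The embedding}\label{sec:embedding}

In this section and the next one, $d=q+1$ and $\FF$ is the rational blow-up forest of $\p^1\times\p^1$. Its set of roots is
\[
R=\{\,r_{s,t}=[x_s,y_t]\mid s,t\in\p^1(k)\,\},
\]
where $x_s=x-s$ for $s\in k$ and $x_\infty=1/x$, and similarly for $y_t$. There are $d^2$ roots, so $\FF$ is $\T_d$ with its first two levels removed. Hence $\AAut(\FF)=\N_d$. By \eqref{eq:children}, every vertex of $\FF$ has the form $[\xi,\eta]$.

\medskip
An element $g\in\Aut_k(K)$ maps $\FF$ isomorphically onto the forest of another model. By Theorem~\ref{thm:zariski}, this defines a morphism $\Bir_k(\p^2)\to\N_d$. Note that if $u,v$ are vertices of $\FF$ and $g(u)=v$ as subrings of $K$, then $g$ carries $u$ to $v$.

\begin{lemma}\label{lem:injective}
The morphism $\Bir_k(\p^2)\to\N_d$ is injective.
\end{lemma}

\begin{proof}
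An element $g$ of the kernel fixes some vertex $O$ and all its descendants. After renaming the coordinates, $O=[x,y]$. Let $n\geq1$ and $z=y-x^n$. The rings $O_j=[x,z/x^j]$, $j\geq 0$, form a ray starting at $O$, and their maximal ideals $\m_j$ satisfy
\[
zO=O\cap\bigcap_{j\geq1}\m_j^{\,j}.
\]
Indeed, $z\in x^jO_j$ gives one inclusion. For the other, the quotient map $O\to O/zO=k[x]_{(x)}$ extends to $O_j$ by $z/x^j\mapsto0$, and this extension sends $\m_j^{\,j}$ into $(x^j)$.

\medskip
Thus $g$ preserves $zO$ and induces an automorphism of $k[x]_{(x)}$. So the restriction of $g(x)$ to the curve $y=x^n$ is a M\"obius function of $x$ vanishing at $0$. As $k$ is finite, the same function $\mu$ occurs on infinitely many of these curves, whence $g(x)=\mu(x)$. By symmetry, $g(y)=\nu(y)$ for some M\"obius function $\nu$.

\medskip
Now $g(z)\in zO$ reads $\nu(x^n)=\mu(x)^n$. Taking $n=1$ gives $\nu=\mu$. Writing $1/\mu(x)=a+bt$ with $t=1/x$ and $b\neq0$, we obtain $a+bt^n=(a+bt)^n$ for all $n$. The cases $n=2,3$ give $b=1$ and $2a=3a=0$. Therefore $a=0$, and $g$ is the identity.
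\end{proof}

\subsection{Density}\label{sec:density}

Let $G$ denote the closure of $\Bir_k(\p^2)$ in $\N_d$. In order to construct elements of $G$, we use the following criterion for being close to the identity.

\begin{lemma}\label{lem:jets}
Let $O$ be a vertex with maximal ideal $\m$. If $g\in\Aut_k(K)$ satisfies $g(O)=O$ and acts trivially on $O/\m^{n+1}$, then $g$ fixes the descendants of $O$ at distance at most $n$.
\end{lemma}

\begin{proof}
Let $n\geq1$ and let $O'$ be a child of $O$, with maximal ideal $\m'$. By induction, it suffices to show that $g(O')=O'$ and that $g$ acts trivially on $O'/\m'^{\,n}$. Write $O=[\xi,\eta]$ and $O'=[\xi,\zeta]$ with $\zeta=\eta/\xi$. Since $\m\subset\xi O'$, there are $a,b\in O'$ such that
\[
g(\xi)=\xi(1+\xi^na),\qquad g(\eta)=\xi(\zeta+\xi^nb),\qquad\text{hence}\quad g(\zeta)=\frac{\zeta+\xi^nb}{1+\xi^na}.
\]
So $g(h)\in h+\xi^nO'$ for $h=\xi,\zeta$, and therefore for all $h\in O'$. The same holds for $g^{-1}$, which concludes the proof.
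\end{proof}

A \emph{triple} is an independent set of three vertices. A \emph{$3$-cycle} on a triple is an element of $\N_d$ that induces a cyclic permutation of order three on it and is the identity outside its three trees.

\begin{lemma}\label{lem:cycle}
The group $G$ contains a $3$-cycle on $\{r_{0,0},r_{0,1},r_{1,0}\}$.
\end{lemma}

\begin{proof}
The substitution $\tau\colon(x,y)\mapsto(x,y-1)$ is an automorphism of $\FF$ sending $r_{s,t}$ to $r_{s,t+1}$. Let $\alpha\in\Aut(\FF)$ be equal to $\tau$ on the trees of the column $s=0$, and to the identity elsewhere. We claim that $\alpha$ is the limit of the shears
\[
g_n\colon (x,y)\mapsto \bigl(x,\;y-P(x)^{q^n}\bigr),\qquad\text{where } P(x)=\frac{1-x^{q-1}}{1+x-x^q}.
\]
The function $P$ takes the value $1$ at $0$ and vanishes at the other points of $\p^1(k)$. Fix a root $O=r_{s,t}$ with maximal ideal $\m$, and put
\[
c=P(s)\in\{0,1\},\qquad \varepsilon=P^{q^n}-c=(P-c)^{q^n}\in\m^{q^n}.
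\]
Then $\tau^{-c}g_n$ and its inverse are the substitutions $(x,y)\mapsto(x,y\mp\varepsilon)$. They fix $x_s$ and change $y_t$ by an element of $\varepsilon O$; for $t=\infty$, this is because $y_\infty$ is sent to $y_\infty/(1\mp\varepsilon y_\infty)$. Hence $\tau^{-c}g_n$ preserves $O$ and acts trivially on $O/\m^{q^n}$. By Lemma~\ref{lem:jets}, $g_n$ is an automorphism of $\FF$ that agrees with $\alpha$ on the first $q^n$ levels. This proves the claim, so $\alpha\in G$.

\medskip
Exchanging $x$ and $y$, we get an element $\beta\in G$ supported on the trees of the row $t=0$. The column and the row share only the tree $T_{r_{0,0}}$, and both $\alpha$ and $\beta$ move this tree off itself. Therefore $\alpha\beta\alpha^{-1}\beta^{-1}$ acts as $v\mapsto\alpha(v)\mapsto\beta(v)\mapsto v$ for every $v\in T_{r_{0,0}}$, and it fixes all the other vertices.
\end{proof}

\begin{definition}
A triple is \emph{good} if some element of $G$ carries $\{r_{0,0},r_{0,1},r_{1,0}\}$ onto it. A finite independent set $A$ is \emph{connected} if any two of its vertices are joined by a chain of overlapping good triples contained in $A$.
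\end{definition}

\begin{lemma}\label{lem:connected}
If $A$ is connected, then every even permutation of $A$ is induced by an element of $G$, and every triple in $A$ is good.
\end{lemma}

\begin{proof}
Conjugating the element given by Lemma~\ref{lem:cycle}, we see that $G$ contains a $3$-cycle on each good triple. If the triple lies in $A$, this element induces an ordinary $3$-cycle of $A$. A family of $3$-cycles whose supports connect $A$ generates the alternating group of $A$, and this group is transitive on the subsets of size three.
\end{proof}

\begin{proposition}\label{prop:good}
Every triple is good.
\end{proposition}

\begin{proof}
Applying $\PGL_2(k)\times\PGL_2(k)$, we see that $\{r_{s,t},r_{s,t'},r_{s',t}\}$ is good whenever $s\neq s'$ and $t\neq t'$. So $R$ is connected, and all triples of roots are good by Lemma~\ref{lem:connected}. The next observation allows us to go down the forest.

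\begin{fact}\label{fact:child}
If $\{u,v,w\}$ is good and $u'$ is a child of $u$, then $\{u',v,w\}$ is good.
\end{fact}

\noindent
Using the definition of a good triple and a power of the $3$-cycle of Lemma~\ref{lem:cycle}, we may assume that $u=r_{0,0}$ and that $v,w$ are roots. By \eqref{eq:children}, $u=[\xi,\eta]$ and $u'=[\xi,\eta/\xi]$ for some basis $(\xi,\eta)$ of $kx+ky$. The substitution
\[
(\xi,\eta)\mapsto(\xi,\eta/\xi)
\]
sends $u$ to $u'$. It fixes the two roots $[\xi-1,\eta]$ and $[\xi-1,\eta-1]$, at which $\xi$ takes the value $1$. Hence $u'$ forms a good triple with two roots. It follows that $\{u'\}\cup(R\setminus\{u\})$ is connected, and Lemma~\ref{lem:connected} proves the fact.

\medskip\noindent
Now let $\{u,v,w\}$ be any triple. As $|R|\geq9$, there are two roots $a,b$ whose trees contain none of $u,v,w$. Descending from the root above $u$ by Fact~\ref{fact:child}, we find that $\{a,b,u\}$ is good. So are $\{a,b,v\}$ and $\{a,b,w\}$. Thus $\{a,b,u,v,w\}$ is connected, and Lemma~\ref{lem:connected} applies.
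\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Lemma~\ref{lem:injective}, it remains to show that $G=\N_d$.

\begin{claim}\label{claim:cuts}
Every bijection $\pi\colon C\to C'$ between two cuts is induced by an element of $G$.
\end{claim}

\noindent
Assume first that $C=C'$. Lift $\pi$ to a permutation of the set of all children of vertices of $C$. After composing with a transposition of two siblings if necessary, this lift is even. By Proposition~\ref{prop:good} and Lemma~\ref{lem:connected}, it is induced by some $g\in G$. Then $g$ induces $\pi$ by \eqref{eq:carry}.

\medskip\noindent
In the general case, it is therefore enough to find an element of $G$ carrying $C$ onto $C'$. We argue by induction on $|C|$. If $|C|=d^2$, then $C=C'=R$. Otherwise, a deepest vertex of $C$ is not a root, and all its siblings lie in $C$. Replacing these $d$ vertices with their parent $v$ gives a smaller cut $C_0$. Define $v'$ and $C_0'$ from $C'$ in the same way. By induction, some $g\in G$ carries $C_0$ onto $C_0'$ and $v$ to $v'$. By \eqref{eq:carry}, it carries $C$ onto $C'$. This proves Claim~\ref{claim:cuts}.

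\medskip\noindent
Finally, let $f\in\N_d$. If $C$ is a sufficiently deep level of $\FF$, then $f$ induces a bijection from $C$ to a cut. An element of $G$ inducing the same bijection lies in $fU_C$. So $G$ meets every neighbourhood of $f$. Since $G$ is closed, $f\in G$.
\end{proof}

\section{Cubulation of Neretin groups}\label{sec:cube}

In this section, $d\geq2$ is arbitrary. A connected graph is \emph{median} if, for any three vertices, there is a unique vertex lying on a geodesic between each two of them. Filling in the cubes of a median graph yields a CAT(0) cube complex \cite[Theorem~6.1]{Chepoi}.

\medskip
The group $\N_d$ acts on the boundary $\partial\T_d$. We identify a vertex $v$ with the family of balls $\{\partial T_w\mid w\in T_v\}$, and we call any $\N_d$-translate of such a family a \emph{cell}. Ordered by inclusion, a cell is a copy of $\T_d$. So it has a largest member, its \emph{support}, and $d$ \emph{children}, which are cells and which together determine it.

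\begin{definition}
A \emph{marked forest} is a set $X$ of cells such that:
\begin{itemize}
\item[(a)] $X$ differs from the vertex set of $\T_d$ by finitely many cells;
\item[(b)] the children of a member of $X$ belong to $X$;
\item[(c)] if two members of $X$ have intersecting supports, then one descends from the other.
\end{itemize}
Let $\mathcal{C}$ be the graph whose vertices are the marked forests, two of them being adjacent when they differ by a single cell.
\end{definition}

The group $\N_d$ acts on $\mathcal{C}$. The \emph{roots} of a marked forest $X$ are its members with no parent in $X$. By (a), there are finitely many roots and every member of $X$ descends from one of them. By (a) and (c), their supports partition $\partial\T_d$.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $X,Y$ be marked forests. If $X\not\subset Y$, then some root of $X$ is not in $Y$, by (b). Deleting this root gives a marked forest. In this way we can go from both $X$ and $Y$ to $X\cap Y$, one cell at a time. So $\mathcal{C}$ is connected, and the distance between $X$ and $Y$ is $|X\triangle Y|$.

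\medskip
Consequently, the only possible median of three marked forests is the set of the cells that belong to at least two of them. This set clearly satisfies (a) and (b). It satisfies (c) because any two of its members lie together in one of the three forests. Hence $\mathcal{C}$ is median. A neighbour of $X$ is obtained either by deleting a root or by adding a cell whose children are roots of $X$. Hence $\mathcal{C}$ is locally finite.

\medskip
Along an edge of $\mathcal{C}$, the number of roots changes by $d-1$, so this number is always congruent to $1$ modulo $d-1$. Given $X$, there is therefore a cut $C$ of $\T_d$ with as many vertices as $X$ has roots. Isomorphisms from the trees of $C$ to the roots of $X$ assemble, by (a), into an element of $\N_d$. Thus the marked forests are exactly the translates of the cofinite rooted subforests. The stabiliser of the subforest with roots $C$ is its automorphism group, which contains $U_C$ with finite index. So the stabilisers are compact and open, and the action is proper since $\mathcal{C}$ is locally finite.
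\end{proof}

\end{document}
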